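\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\ot}{\otimes}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Spec}{Spec}
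\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{char}

\begin{document}

\title[Defect extensions and unipotent group schemes]{Defect extensions of rank one valued fields and unipotent group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the defect extensions of a complete rank one valued field $K$, in every degree and every characteristic, up to small deformations of the multiplication. To this end we attach to $K$ a pro-unipotent group scheme $G$ and prove a Galois correspondence. Immediate extensions of degree $n$ correspond to homogeneous $G$-spaces of order $n$, and a similar statement holds for all finite extensions. In degree $p$ this is Kuhlmann's division into independent and dependent defect, which becomes the division into $\mathbb{Z}/p$ and $\alpha_p$.

The homogeneous space decides whether an immediate extension is a deformation of a purely inseparable one, whether it has depth one, and whether Hilbert's formula for its different holds. It also computes the least depth in the deformation class. Every finite unipotent group scheme in characteristic $p$ arises from a defect extension, and every finite $p$-group is the Galois group of a defect extension of depth one.
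\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(K,v)$ is a complete valued field with non-trivial value group $vK\subseteq\RR$ and residue field $Kv$, and $p$ is the characteristic exponent of $Kv$. For separable extensions, completeness is no restriction on a henselian field of rank one. The \emph{defect} of a finite extension $L|K$ is the integer
\[ d(L|K)=\frac{[L:K]}{(vL:vK)[Lv:Kv]}. \]
The denominator is the degree of the extension $\gr L|\gr K$ of graded rings, so the defect measures the part of $L|K$ that these rings do not record. If $\gr L=\gr K$, the extension is called \emph{immediate}.

For Galois extensions of degree $p$, the defect has been classified by Kuhlmann \cite{Ku} in characteristic $p$, and by Kuhlmann and Rzepka \cite{KR} in general. It is either \emph{dependent} or \emph{independent}. In characteristic $p$, the dependent extensions are those obtained from a purely inseparable defect extension by deforming $T^p-b$ into $T^p-s^{p-1}T-b$. In higher degree, recent work has concentrated on extensions of depth one, that is, those with a \emph{pure} generator. Dutta and Novacoski \cite{DN} computed their ramification ideals from the distances between conjugates, and Novacoski \cite{No} expressed their different through these ideals. Nart and Novacoski characterized depth one for defectless extensions \cite{NN1}, and asked for criteria in the presence of defect \cite{NN2}. Two problems underlie this work.

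\begin{Question}\label{Q1}
How are the defect extensions of arbitrary degree classified?
\end{Question}

\begin{Question}\label{Q2}
Which immediate extensions have depth one, and for which does the formula for the different remain true?
\end{Question}

Kuhlmann's deformation suggests the equivalence relation to use. We call finite extensions $L$ and $L'$ of $K$ \emph{similar} if there are a bijective $K$-linear isometry $\varphi:L\to L'$ and $\eta>0$ with
\begin{equation}\label{eq:quasi}
v\big(\varphi(xy)-\varphi(x)\varphi(y)\big)\geq vx+vy+\eta\quad\text{for all }x,y\in L.
\end{equation}

Fix a maximal immediate extension $M$ of $K$ and put $\kk:=\gr K$. Although $\gr M=\kk$, the graded ring $H:=\gr(M\ot_KM)$ is usually very large. It is a Hopf algebra, and $G:=\Spec H$ is a pro-unipotent group scheme. This group is free, in the sense that $H$ is the tensor coalgebra on $\gr(M/K)$ (Proposition \ref{P:free}). It acts on
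\[ \cA(L):=\gr(M\ot_KL)\qquad\text{and on}\qquad X_L:=\Spec\cA(L). \]
Call a finite-dimensional graded commutative $\kk$-algebra with $G$-action \emph{simple} if its ring of invariants is a graded field. Our main result answers Question \ref{Q1} in rank one.

\begin{Theorem}[Theorem \ref{T:main}]
The assignment $L\mapsto\cA(L)$ is a bijection from the similarity classes of finite extensions of $K$ onto the isomorphism classes of simple $G$-algebras, and it comes from an equivalence of categories. We have $\cA(L)^G=\gr L$, and $d(L|K)$ is the rank of $\cA(L)$ over $\cA(L)^G$. In particular, the classes of immediate extensions of degree $n$ correspond to the homogeneous $G$-spaces of order $n$. Every class contains a separable extension.
\end{Theorem}

We call an immediate extension \emph{independent} if $X_L$ is \'etale, and \emph{purely dependent} if $X_L$ is geometrically connected. For a non-trivial Galois extension this means that all, respectively none, of its ramification ideals equal the maximal ideal. So in degree $p$ we recover the notions of \cite{Ku,KR}. Kuhlmann's description of dependent defect now holds in every degree.

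\begin{Theorem}[Theorem \ref{T:dep}]
Every finite immediate extension is, in a unique way, an independent extension followed by a purely dependent one. Similar independent extensions are isomorphic. If $\ch K=p$, an immediate extension is purely dependent if and only if it is similar to a purely inseparable extension.
\end{Theorem}

The space $X_L$ is a tower of torsors under finite subgroup schemes of $\Ga$. Let $\len X_L$ be the least height of such a tower (Definition \ref{D:len}). The next theorem answers Question \ref{Q2}.

\begin{Theorem}[Theorems \ref{T:depth} and \ref{T:hilbert}]\label{T:intro3}
Let $L|K$ be a non-trivial finite immediate extension.
\begin{enumerate}
\item[(i)] The least depth of an extension similar to $L$ is $\len X_L$. The extension $L|K$ itself has depth one if and only if $\len X_L=1$.
\item[(ii)] Assume that $L|K$ is Galois, and put $i(\s):=\inf_{x\neq0}v(\s x/x-1)$. Then the value of the different is at most $\sum_{\s\neq1}i(\s)$. Equality holds if and only if $X_L$ embeds geometrically in the affine line.
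\end{enumerate}
\end{Theorem}

The conjecture of Nart and Novacoski \cite[Conjecture 4.1]{NN2} on Artin-Schreier towers over perfect fields is a short consequence (Corollary \ref{C:NN}). Over imperfect fields the situation is quite different.

\begin{Theorem}[Examples \ref{E:group} and \ref{E:pure}]
Every finite unipotent group scheme over a field of characteristic $p>0$ occurs as $X_L$ for some separable immediate extension $L|K$. Every non-trivial finite $p$-group is the Galois group of an immediate extension of depth one.
\end{Theorem}

Several ingredients are borrowed. Graded reduction is used as in Temkin's work \cite{Te}. Obtaining a Hopf algebra from a tensor square is familiar from descent theory and from Takeuchi's approach to Picard-Vessiot theory \cite{Ta}. Almost orthogonal bases are a standard tool of non-archimedean analysis \cite{vR}, and the role of additive polynomials goes back to Kaplansky \cite{Kap}. Theorem \ref{T:intro3}(ii) is the analogue for defect of results of de Smit \cite{dS} and Spriano \cite{Sp} on discrete valuations. The equality for pure extensions is due to Novacoski \cite{No}, in arbitrary rank.

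Our proofs need rank one: a gain $\eta>0$ is repeatedly played against a loss $\e<\eta$. We do not know an analogue of $G$ in higher rank, where Questions \ref{Q1} and \ref{Q2} remain open.

\section{Preliminaries}

\subsection{Valued vector spaces}
A \textbf{valued $K$-space} is a $K$-vector space $V$ with a map $v:V\to\RR\cup\{\infty\}$ such that $vx=\infty$ only for $x=0$, $v(cx)=vc+vx$, and $v(x+y)\geq\min\{vx,vy\}$. Put
\[ \gr V:=\bigoplus_{\g\in\RR}\{x\mid vx\geq\g\}/\{x\mid vx>\g\}. \]
If $vx\geq\g$, we write $[x]_\g$ for the class of $x$ in degree $\g$, and $\init x:=[x]_{vx}$. The ring $\kk=\gr K$ is a \textbf{graded field}: its non-zero homogeneous elements are units. Graded modules over a graded field are free, and the usual linear algebra applies to them.

A linear map $f$ \textbf{raises values by} $\eta$ if $vf(x)\geq vx+\eta$ for all $x$. For $\eta=0$ we call $f$ \textbf{contractive}. Such a map induces $\gr f$, which is injective if and only if $f$ is an isometry.

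A basis $(e_i)$ is \textbf{$\e$-orthogonal} if $v(\sum c_ie_i)\leq\min v(c_ie_i)+\e$ for all $c_i\in K$. We use the following standard fact \cite{vR}. If $V$ is finite-dimensional, $W\subseteq V$ and $\e>0$, then $V$ has an $\e$-orthogonal basis containing a basis of $W$. Over a spherically complete field one can take $\e=0$. Maximal fields are spherically complete \cite{Kap}.

\subsection{Tensor products}
We give $V\ot W:=V\ot_KW$ the valuation
\[ vz:=\sup\Big\{\min_i(vx_i+vy_i)\ \Big|\ z=\sum x_i\ot y_i\Big\}. \]
If $(e_i)$ is an $\e$-orthogonal basis of $V$, then $v(\sum e_i\ot y_i)$ lies between $\min(ve_i+vy_i)$ and $\min(ve_i+vy_i)+\e$. Hence $v(x\ot y)=vx+vy$, and tensoring preserves isometric embeddings. It is also associative and compatible with quotient valuations. If $V$ and $W$ are valued $M$-spaces, orthogonal bases of their finite-dimensional subspaces give
\begin{equation}\label{eq:kunneth}
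\gr(V\ot_MW)=\gr V\ot_\kk\gr W.
\end{equation}

Let $M_0\subseteq M$ be a finite-dimensional $K$-subspace containing $1$. For each $\e>0$ there is a $K$-linear map $\lambda:M_0\to K$ with $\lambda(1)=1$ and $v\lambda(m)\geq vm-\e$. We call it an \textbf{$\e$-retraction}. The map $\lambda\ot1:M_0\ot V\to V$ also lowers values by at most $\e$. Whenever we apply $\lambda$ to the first factor of finitely many tensors, $M_0$ is taken large enough for them.

\subsection{Depth and minimal pairs}
Let $a\in\overline K$. Call $m$ an \textbf{Okutsu degree} of $a$ if some $b\in\overline K$ of degree $m$ over $K$ satisfies $v(a-b)>v(a-b')$ for all $b'$ of smaller degree. These are the degrees occurring in an Okutsu sequence \cite[Section 1]{NN2}, and they include $1$ and $\deg_Ka$. The \textbf{depth} $\ell_K(a)$ is their number minus one, and $a$ is \textbf{pure} if $\ell_K(a)=1$. The depth of an extension is the least depth of a generator (and $\infty$ if there is none).

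For $\delta\in v\overline K$ let $v_{a,\delta}(\sum c_i(T-a)^i):=\min(vc_i+i\delta)$.

\begin{Theorem}[{\cite[Theorem 2.1]{APZ}}]\label{T:APZ}
Let $b$ have least degree over $K$ subject to $v(a-b)\geq\delta$, and let $\phi$ be its minimal polynomial. If $h_j\in K[T]$ and $\deg h_j<\deg\phi$, then $v_{a,\delta}(\sum h_j\phi^j)=\min v_{a,\delta}(h_j\phi^j)$.
\end{Theorem}

\section{The group scheme $G$}

\subsection{The Hopf algebra}
For a valued $K$-space $V$ put $\cA(V):=\gr(M\ot V)$, so that $H=\cA(M)$. We regard $V$ as the subspace $1\ot V$ of $M\ot V$. Tensor products of graded objects are taken over $\kk$.

Orthogonal bases over $M$ give the following facts for finite-dimensional $V$. We have $\dim_\kk\cA(V)=\dim_KV$ and $\cA(V/W)=\cA(V)/\cA(W)$. Moreover, a contractive map $f$ on $V$ satisfies
\begin{equation}\label{eq:zero}
\cA(f)=0\iff f\text{ raises values by some }\eta>0.
\end{equation}
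By \eqref{eq:kunneth} we also have $\cA(V\ot W)=\cA(V)\ot\cA(W)$.

For $m\in M^\times$ there is $c\in K$ with $v(m-c)>vm$, and so $\init(m\ot1)=\init(1\ot m)$. Thus the two $M$-structures of $M\ot M$ induce the same $\kk$-structure on $H$. Since $M\ot M\ot V=(M\ot M)\ot_M(M\ot V)$, formula \eqref{eq:kunneth} yields
\[ \gr(M^{\ot(n+1)}\ot V)=H^{\ot n}\ot\cA(V). \]
For $z=\sum m_i\ot x_i\in M\ot V$ put
\[ z':=\sum m_i\ot1\ot x_i,\qquad z'':=\sum1\ot m_i\ot x_i,\qquad dz:=z'-z''. \]
The isometry $z\mapsto z''$ induces $f\mapsto1\ot f$. The isometry $z\mapsto z'$ induces a map
\[ \rho:\cA(V)\to H\ot\cA(V), \]
which we denote by $\Delta$ when $V=M$.

\begin{Proposition}
$H$ is a commutative graded Hopf algebra with comultiplication $\Delta$, and $\rho$ makes $\cA(V)$ a graded comodule, functorially in $V$ and compatibly with tensor products.
\end{Proposition}

\begin{proof}
The counit is induced by $a\ot b\mapsto ab$ and the antipode by $a\ot b\mapsto b\ot a$. Each axiom is obtained by applying $\gr$ to an identity of contractive maps. For coassociativity, both sides come from $m\ot x\mapsto m\ot1\ot1\ot x$. The counit axioms say that inserting a factor $1$ and multiplying it into a neighbour is the identity. For the antipode, the maps $a\ot b\ot c\mapsto b\ot ac$ and $a\ot b\ot c\mapsto ac\ot b$ send $a\ot1\ot c$ to $1\ot ac$ and $ac\ot1$.
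\end{proof}

Set $G:=\Spec H$. An element $f$ of a comodule is \textbf{invariant} if $\rho f=1\ot f$. A \textbf{cocycle} with values in a comodule $E$ is an element $c\in H\ot E$ with $(\Delta\ot1)c=(1\ot\rho)c+1\ot c$. For instance, $\rho f-1\ot f$ is a cocycle.

\subsection{Descent}

\begin{Lemma}\label{L:descent}
Let $V$ be a valued $K$-space.
\begin{enumerate}
\item[(i)] For $z\in M\ot V$ we have $v(dz)=\sup_{x\in V}v(z-x)$.
\item[(ii)] $\cA(V)^G=\gr V$.
\item[(iii)] Every homogeneous cocycle $c\in H\ot\cA(V)$ of degree $\g$ equals $[dg]_\g$ for some $g\in M\ot V$ with $v(dg)\geq\g$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The map $d$ is contractive and kills $V$, so $v(dz)\geq v(z-x)$. An $\e$-retraction $\lambda$ applied to the first factor sends $dz$ to $x-z$, where $x=(\lambda\ot1)z\in V$. This proves (i). As $\init z$ is invariant exactly when $v(dz)>vz$, (ii) follows.

For (iii), write $c=[u]_\g$ with $u\in M\ot M\ot V$. Let $u_{ij}\in M^{\ot3}\ot V$ be obtained by putting the two $M$-factors of $u$ in positions $i,j$. The cocycle condition says that $v(u_{13}-u_{12}-u_{23})>\g$. Apply an $\e$-retraction $\lambda$ with $\e$ small, and put $g:=-(\lambda\ot1\ot1)u$. We get $v(dg-u)>\g$.
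\end{proof}

In (iii) one cannot in general achieve $vg\geq\g$. This failure is the source of the defect.

\begin{Lemma}\label{L:unip}
Every finite-dimensional graded comodule has a filtration by graded subcomodules with trivial quotients. Hence every non-zero graded comodule contains a non-zero homogeneous invariant.
\end{Lemma}

\begin{proof}
If $\dim V=1$, then $\cA(V)=\gr V$ is trivial. So a full flag in a finite-dimensional $V$ gives the required filtration of $\cA(V)$. Now $H$ is the union of the $\cA(V)$ with $V\subseteq M$ finite-dimensional. Any comodule $E$ embeds by $\rho$ in $H\ot E$, with the coaction on the first factor, and is a union of finite-dimensional subcomodules.
\end{proof}

Thus $G$ is pro-unipotent. The next result describes it, but will not be needed later.

\begin{Proposition}\label{P:free}
The space $P$ of primitive elements of $H$ is isomorphic to $\gr(M/K)$. As a coalgebra, $H$ is isomorphic to $\bigoplus_{n\geq0}P^{\ot n}$ with the deconcatenation coproduct.
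\end{Proposition}

\begin{proof}
The first claim is Lemma \ref{L:descent}(i) and (iii) for $V=K$.

Let $\partial:M^{\ot n}\to M^{\ot(n+1)}$ be the alternating sum of the insertions of $1$. The associated graded complex is the cobar complex of $H$. We show that its $2$-cocycles are coboundaries. If $s$ denotes an $\e$-retraction applied to the first factor, then $s\partial+\partial s=1$. Take $u\in M^{\ot3}$ with $v(\partial u)>vu=\g$. For small $\e$, the element $h:=su$ satisfies $v(u-\partial h)>\g$. The same identity applied to $h$ gives, for every $\e$, some $a_\e\in M$ with $v(h-\partial a_\e)\geq\g-\e$. The space $\partial M\cong M/K$ is spherically complete, being a quotient of a spherically complete space \cite{vR}. So $v(h-\partial a)\geq\g$ for some $a\in M$, and $\init u$ is the coboundary of $[h-\partial a]_\g$.

By Lemma \ref{L:unip}, $H$ is conilpotent. Hence a graded projection $H\to P$ killing $1$ extends to a coalgebra map $H\to\bigoplus P^{\ot n}$. This map is injective because it is so on primitives. Suppose that its image contains all words of length $<n$, and let $x$ be a homogeneous word of length $n$. Then $\Delta x-x\ot1-1\ot x$ is a $2$-cocycle in $H\ot H$. So it equals $\Delta y-y\ot1-1\ot y$ with $y\in H$. Then $x-y$ is primitive, and $x\in H$.
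\end{proof}

\section{The classification theorem}

\subsection{Simple $G$-algebras}
A \textbf{$G$-algebra} is a commutative $\RR$-graded $\kk$-algebra $A$ with a graded coaction $\rho$ which is a ring homomorphism. It is \textbf{simple} if it is finite-dimensional and $A^G$ is a graded field. By Lemma \ref{L:unip}, a simple $G$-algebra has no graded $G$-stable ideals other than $0$ and $A$. Its $G$-subalgebras are again simple. By Lemma \ref{L:descent}(ii), $\cA(L)$ is simple for every finite extension $L|K$.

\begin{Remark}
If $A$ is simple and $A^G=\kk$, we call $\Spec A$ a \textbf{homogeneous $G$-space} of order $\dim_\kk A$. Indeed, invariants commute with flat base change. So over an algebraically closed field containing $\kk$ there is still no proper non-zero stable ideal, and $\Spec A$ is a single orbit as a scheme.
\end{Remark}

Let $B\subseteq A$ be a $G$-subalgebra. A homogeneous $f\in A\setminus B$ is \textbf{primitive over $B$} if $c:=\rho f-1\ot f$ lies in $H\ot B$. Such an $f$ exists whenever $B\neq A$, by Lemma \ref{L:unip} applied to $A/B$. We then make the polynomial ring $B[y]$ a $G$-algebra by giving $y$ the degree of $f$ and putting $\rho y:=1\ot y+c$.

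\begin{Lemma}\label{L:alg}
Let $A$ be simple and $f$ primitive over $B$. The kernel of $B[y]\to A$, $y\mapsto f$, is generated by a monic homogeneous invariant polynomial $\overline P$. If $A^G=\kk$, then $\overline P=\Pi(y)-h$, where $h\in B$ and $\Pi\in\kk[y]$ is additive.
\end{Lemma}

\begin{proof}
The kernel $J$ is a non-zero graded stable ideal. Let $m$ be the least $y$-degree of a non-zero element of $J$. The coefficients of $y^m$ in the elements of $J$ of $y$-degree $\leq m$ form a non-zero graded stable ideal of $B$. So $J$ contains a monic homogeneous $\overline P$ of $y$-degree $m$, and $\overline P$ generates $J$ by division. The element $\rho\overline P-1\ot\overline P$ of $H\ot J$ has $y$-degree $<m$, so it vanishes.

Hasse derivatives in $y$ commute with $\rho$. If $A^G=\kk$, it follows that $(\partial_j\overline P)(f)\in\kk$ for all $j\geq1$. By the minimality of $m$, each $\partial_j\overline P$ is then a constant in $\kk$. This says that $\overline P-\overline P(0)$ is additive with coefficients in $\kk$.
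\end{proof}

\subsection{Construction of extensions}
The following proposition turns an algebra back into a field.

\begin{Proposition}\label{P:key}
Let $A$ be a simple $G$-algebra containing $B=\cA(F)$, where $F|K$ is finite. Let $f$ be primitive over $B$. Then there are a separable extension $L=F(a)$, an element $g\in M\ot F$, and an isomorphism $\cA(L)\cong B[f]$ of $G$-algebras over $B$ which sends $\init(a+g)$ to $f$.
\end{Proposition}

\begin{proof}
Let $\g$ be the degree of $f$. By Lemma \ref{L:descent}(iii), $\rho f-1\ot f=[dg]_\g$ with $g\in M\ot F$ and $v(dg)\geq\g$. Put $Y:=T+g\in M\ot F[T]$, and define
\[ w\Big(\sum z_iY^i\Big):=\min_i(vz_i+i\g)\qquad(z_i\in M\ot F). \]
This valuation of the $M$-space $M\ot F[T]$ satisfies $w(QR)\geq wQ+wR$.

We claim that $w$ is the tensor valuation of its own restriction to $F[T]$. By Lemma \ref{L:descent}(i) there is $b\in F$ with $v(g-b)\geq\g-\e$. Define $w_\e$ like $w$, with $T+b$ in place of $Y$. Then $w_\e$ is the tensor valuation of its restriction. On polynomials of degree $\leq n$ we have $|w-w_\e|\leq n\e$. So on these, $w$ differs from the tensor valuation of $w|_{F[T]}$ by at most $2n\e$. The claim follows as $\e\to0$.

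Therefore $\cA(F[T])=B[y]$ with $y=\init Y$. Since $dY=dg$, the coaction is the one used in Lemma \ref{L:alg}. Let $\overline P$ be as in that lemma, of $y$-degree $m$. It is invariant. Lemma \ref{L:descent}(ii), applied to the polynomials of degree $\leq m$, gives $P\in F[T]$ of degree $m$ with $\init P=\overline P$. The leading coefficient of $P$ has initial form $1$, so we may take $P$ monic. Adding $sT$ with $vs$ large if necessary, we may assume that the derivative of $P$ is non-zero.

Put $L:=F[T]/(P)$, and let $a$ be the class of $T$. Identify $L$ with the space of polynomials of degree $<m$, valued by $w$. As $\overline P$ is monic,
\[ w(QP+R)=\min\{wQ+wP,\ wR\}\quad\text{whenever }\deg R<m. \]
So $F[T]\to L$ is contractive, $w(xx')\geq wx+wx'$ holds on $L$, and
\[ \cA(L)=B[y]/(\overline P)\cong B[f]. \]
By Lemma \ref{L:descent}(ii), $\gr L=B[f]^G$ lies in the graded field $A^G$. Hence $w$ is multiplicative on $L$. Thus $L$ is a field and $w$ is its valuation. Finally, $P$ is irreducible with non-zero derivative, so $L|F$ is separable.
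\end{proof}

\begin{Remark}\label{R:lift}
Apart from separability, the proof works for every monic $P\in F[T]$ of degree $m$ with $\init P=\overline P$.
\end{Remark}

\subsection{Morphisms}
A \textbf{quasi-embedding} $L\to L'$ of finite extensions of $K$ is a $K$-linear isometry satisfying \eqref{eq:quasi} for some $\eta>0$. Two of them are \textbf{close} if their difference raises values by some $\eta>0$.

\begin{Lemma}\label{L:full}
Let $V,W$ be finite-dimensional valued $K$-spaces. Every graded comodule map $\alpha:\cA(V)\to\cA(W)$ equals $\cA(\varphi)$ for some contractive $K$-linear $\varphi:V\to W$.
\end{Lemma}

\begin{proof}
Use an orthogonal basis $(z_i)$ of $M\ot V$ to lift $\alpha$ to a contractive $M$-linear map $\Phi:M\ot V\to M\ot W$. Define contractive $(M\ot M)$-linear maps
\[ \Phi',\Phi'':M\ot M\ot V\to M\ot M\ot W,\qquad\Phi'(z')=(\Phi z)',\quad\Phi''(z'')=(\Phi z)''. \]
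We have $\gr\Phi''=1\ot\alpha$ and $(\gr\Phi')\rho=\rho\alpha=(1\ot\alpha)\rho$. The elements $\init z_i''$ form an $H$-basis of $H\ot\cA(V)$, and by symmetry so do the $\init z_i'$. Hence $\gr\Phi'=\gr\Phi''$. So there is $\eta>0$ with $v((\Phi'-\Phi'')z_i'')\geq vz_i+\eta$ for all $i$. For $x\in V$ we have $x'=x''$, and expanding $x$ in the basis $(z_i)$ gives
\[ v(d\,\Phi x)=v\big((\Phi'-\Phi'')x''\big)\geq vx+\eta. \]
Choose $M_0$ with $\Phi(V)\subseteq M_0\ot W$, and an $\e$-retraction $\lambda$ on $M_0$ with $\e<\eta$. Put $\varphi x:=(\lambda\ot1)\Phi x$. Then $v(\varphi x-\Phi x)\geq vx+\eta-\e$. So $\varphi$ is contractive, and $1\ot\varphi-\Phi$ raises values by $\eta-\e$ on $M\ot V$. Thus $\cA(\varphi)=\alpha$.
\end{proof}

\begin{Theorem}\label{T:main}
The functor $\cA$ is an equivalence from the category of finite extensions of $K$, with quasi-embeddings up to closeness as morphisms, to the category of simple $G$-algebras. We have $\cA(L)^G=\gr L$, and $\cA(L)$ is free of rank $d(L|K)$ over $\gr L$. Every finite extension is similar to a separable one.
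\end{Theorem}

\begin{proof}
Let $\varphi:L\to L'$ be an isometry. Apply \eqref{eq:zero} to the map $x\ot y\mapsto\varphi(xy)-\varphi(x)\varphi(y)$ on $L\ot L$. It shows that $\varphi$ is a quasi-embedding if and only if $\cA(\varphi)$ is multiplicative. In that case $\init\varphi(1)$ is a non-zero idempotent of $\gr L'$, hence equal to $1$. By \eqref{eq:zero} again, two quasi-embeddings are close if and only if they induce the same map. So the functor is well defined and faithful.

A homomorphism of simple $G$-algebras is injective. Its lift from Lemma \ref{L:full} is therefore an isometry, and hence a quasi-embedding. So the functor is full.

Given a simple $A$, start from $F=K$ and apply Proposition \ref{P:key} until $B=A$. This gives a separable $L$ with $\cA(L)\cong A$. Finally, $\dim_\kk\cA(L)=[L:K]$ and $\dim_\kk\gr L=(vL:vK)[Lv:Kv]$, which gives the rank.
\end{proof}

\section{Independent and dependent defect}\label{S:dep}

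In Sections \ref{S:dep}--\ref{S:hilbert}, $L|K$ is an immediate extension of degree $n>1$. Then $vK$ is dense in $\RR$, because complete discretely valued fields are maximal.

Fix a maximal algebraically closed extension $C$ of $M$ with value group $\RR$. Let $R$ be the ring of elements of value $\geq0$ in $C\ot L$. It is a free $\cO_C$-module of rank $n$. Put $\overline R:=R/\cM_CR$. Then
\begin{equation}\label{eq:fibre}
\gr C\ot_\kk\cA(L)=\gr(C\ot L)=\gr C\ot_{Cv}\overline R,
\end{equation}
so we call $\overline X_L:=\Spec\overline R$ the \textbf{geometric fibre} of $X_L$.

\begin{Definition}
$L|K$ is \textbf{independent} if $\overline X_L$ is reduced, and \textbf{purely dependent} if $\overline X_L$ is connected. The trivial extension is counted as both.
\end{Definition}

A $K$-embedding $\s:L\to C$ extends to a contractive map $C\ot L\to C$, and so defines a point $\overline\s$ of $\overline X_L$. The definition of the tensor valuation gives
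\begin{equation}\label{eq:i}
i(\s,\tau):=\inf_{x\in L^\times}\big(v(\s x-\tau x)-vx\big)=\min_{z\in R}v(\s z-\tau z).
\end{equation}

\begin{Lemma}\label{L:points}
Every point of $\overline X_L$ has the form $\overline\s$, and $\overline\s=\overline\tau$ if and only if $i(\s,\tau)>0$.
\end{Lemma}

\begin{proof}
A maximal ideal of $R$ contains a minimal prime. As $R$ is finite and flat over $\cO_C$, the quotient by this prime is $\cO_C$, which gives an embedding $\s$. The second claim follows from \eqref{eq:i}.
\end{proof}

So $L|K$ is independent if and only if it is separable and $i(\s,\tau)=0$ for all $\s\neq\tau$. It is purely dependent if and only if all $i(\s,\tau)$ are positive. In the Galois case, the ramification ideal of a subgroup is generated by the elements $\s x/x-1$ with $\s$ in that subgroup \cite{DN}. It equals $\cM_L$ exactly when $i(\s,1)=0$ for one of these $\s$. This gives the description in the introduction.

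\begin{Theorem}\label{T:dep}
\begin{enumerate}
\item[(i)] There is a unique intermediate field $L_0$ such that $L_0|K$ is independent and $L|L_0$ is purely dependent.
\item[(ii)] If $L|K$ is independent, every quasi-embedding $L\to L'$ is close to a unique field embedding.
\item[(iii)] Assume that $\ch K=p$. Then $L|K$ is purely dependent if and only if it is similar to a purely inseparable extension.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) The group $\Aut(\overline K|K)$ permutes the embeddings transitively and preserves the relation $\overline\s=\overline\tau$. By Galois theory there is a unique separable subextension $L_0|K$ such that $\overline\s=\overline\tau$ if and only if $\s|_{L_0}=\tau|_{L_0}$. By Lemma \ref{L:points}, $L|L_0$ is purely dependent, and no other intermediate field can have both properties. As $\cO_C$ is henselian, $R$ is a product of local rings indexed by the points of $\overline X_L$. The corresponding idempotents are the primitive idempotents of $C\ot L_0$. These therefore have value $0$, and $\overline X_{L_0}$ is reduced.

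(ii) Embed $L'$ in $C$. A quasi-embedding $\varphi$ induces a ring homomorphism $\overline R\to Cv$. This equals $\overline\s$ for a unique $\s$, and $\s$ is the only embedding for which $\varphi-\s$ raises values by a positive amount. By uniqueness, $\s$ is fixed by $\Aut(\overline K|L')$. Since $L|K$ is separable, $\s L\subseteq L'$.

(iii) Similar extensions have isomorphic geometric fibres, and a purely inseparable extension has only one embedding. This proves one direction.

Conversely, suppose that $\overline R$ is local, and put $A:=\cA(L)$. By \eqref{eq:fibre}, every element of $A$ has a $p^j$-th power in $\kk$ for some $j$. We rebuild $A$ by purely inseparable steps. Let $B=\cA(F)\subsetneq A$ and let $f$ be primitive over $B$. Then $f^p$ either lies in $B$ or is again primitive over $B$. So we may assume that $f^p\in B$. By Lemma \ref{L:alg} the $y$-degree of $\overline P$ is a power of $p$, and hence $\overline P=y^p-f^p$. In the notation of Proposition \ref{P:key} we have $Y^p=T^p+g^p$, so $\overline P\in\cA(FT^p+F)$. By Lemma \ref{L:descent}(ii), $\overline P$ has a lift $T^p-b$ with $b\in F$. By Remark \ref{R:lift}, $\cA(F(b^{1/p}))\cong B[f]$. Repeating this, we get a purely inseparable $L'|K$ with $\cA(L')\cong A$. It is similar to $L$ by Theorem \ref{T:main}.
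\end{proof}

\section{Depth and purity}

\begin{Definition}\label{D:len}
The \textbf{length} $\len X_L$ is the least $r$ for which there is a chain
\[ \kk=A_0\subset A_1\subset\dots\subset A_r=\cA(L),\qquad A_{i+1}=A_i[f_i], \]
with $f_i$ primitive over $A_i$.
\end{Definition}

By Lemma \ref{L:alg}, $A_{i+1}=A_i[y]/(\Pi_i(y)-h_i)$ is a torsor over $A_i$ under $\ker\Pi_i\subset\Ga$. In particular, $\len X_L=1$ means that $X_L$ is a torsor under a finite subgroup scheme of $\Ga$, lying in the affine line, on which $G$ acts by translations.

\subsection{A lower bound}

\begin{Proposition}\label{P:lower}
If $L=K(a)$, then $\ell_K(a)\geq\len X_L$.
\end{Proposition}

\begin{proof}
For $m\leq n$ put $W_m:=\cA(K+Ka+\dots+Ka^{m-1})$, which has dimension $m$. For $m<n$ choose a monic $Q_m\in M[T]$ of degree $m$ for which $\mu_m:=vQ_m(a)$ is maximal, where $Q_m(a)$ is computed in $M\ot L$. The maximum exists by orthogonality. Maximality means that $\init Q_m(a)\notin W_m$. An $\e$-retraction applied to the coefficients of $Q_m$ shows that
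\begin{equation}\label{eq:mu}
\mu_m=\sup\{vh(a)\mid h\in K[T]\text{ monic of degree }m\}.
\end{equation}

Suppose that $m<n$ and that $W_m$ is a subalgebra, as is the case for $m=1$. The comodule $W_{m+1}/W_m$ is trivial, so $f:=\init Q_m(a)$ is primitive over $W_m$. By Lemma \ref{L:alg}, $W_m[f]$ has a basis $1,\dots,f^{e-1}$ over $W_m$. It is contained in $W_{me}$, and equals it by dimension. We obtain a chain as in Definition \ref{D:len} consisting of spaces $W_m$. So it suffices to show that $m$ is an Okutsu degree whenever $W_m$ is a subalgebra and $1<m<n$.

Suppose that it is not. Let $h\in K[T]$ be monic of degree $m$, and let $\delta$ be the largest value of $v(a-b)$ for a root $b$ of $h$. Then $vh(a)=v_{a,\delta}(h)$. Some $b'$ of degree $<m$ satisfies $v(a-b')\geq\delta$, so the polynomial $\phi$ of Theorem \ref{T:APZ} has degree $<m$. The top term $h_j\phi^j$ in the $\phi$-expansion of $h$ is monic of degree $m$ and reducible. Moreover,
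\[ v\big(h_j(a)\phi(a)^j\big)\geq v_{a,\delta}(h_j\phi^j)\geq v_{a,\delta}(h)=vh(a). \]
By \eqref{eq:mu}, $\mu_m\leq\mu_s+\mu_{m-s}$ for some $0<s<m$. We may therefore take $Q_m=Q_sQ_{m-s}$, and then $\init Q_m(a)=\init Q_s(a)\init Q_{m-s}(a)$. This lies in the algebra $W_m$, which is a contradiction.
\end{proof}

\subsection{Generators of small depth}

\begin{Lemma}\label{L:pure}
Let $K\subseteq F\subsetneq L=F(a)$, $m:=[L:F]$ and $g\in M\ot F$. Put $f:=\init(a+g)$. If $1,f,\dots,f^{m-1}$ are linearly independent over $\cA(F)$, then $a$ is pure over $F$.
\end{Lemma}

\begin{proof}
Put $\g:=v(a+g)$. Let $h\in F[T]$ be monic of degree $j$, where $0<j<m$. Expanding $h$ in powers of $T+g$ shows that $vh(a)\leq j\g$. In case of equality, $\init h(a)$ would be a monic polynomial of degree $j$ in $f$ over $\cA(F)$. This is impossible, since $\init h(a)\in\gr L=\kk$. Hence $vh(a)<j\g$.

We have $v(dg)=v(d(a+g))\geq\g$, so $\sup v(a-F)\geq\g$ by Lemma \ref{L:descent}(i). Suppose that $b$ has degree $j<m$ over $F$, and that $v(a-b)>v(a-x)$ for all $x\in F$. Every $F$-conjugate $b'$ of $b$ satisfies $v(b'-x)=v(b-x)=v(a-x)$ for all $x\in F$. Hence $v(a-b')\geq\g$. The minimal polynomial $h$ of $b$ then has $vh(a)\geq j\g$, which is a contradiction.
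\end{proof}

\begin{Lemma}\label{L:tower}
Let $F=K(a)\neq K$ be separable over $K$, and let $b$ be pure over $F$. Then $F(b)|K$ has a generator of depth at most $\ell_K(a)+1$.
\end{Lemma}

\begin{proof}
Let $\kappa$ be the largest value of $v(a-a')$ for a conjugate $a'\neq a$. Choose $t\in K^\times$ with $v(tb)>\kappa$, and put $\theta:=a+tb$. By Krasner's Lemma, $v(\theta-z)>\kappa$ implies $F\subseteq K(z)$. In particular $K(\theta)=F(b)$.

If $\deg_Kz<[F:K]$, then $v(\theta-z)\leq\kappa$, and so $v(\theta-z)=v(a-z)$. Thus $\theta$ and $a$ have the same Okutsu degrees below $[F:K]$.

Now let $\deg_Kz<\deg_K\theta$. We claim that $v(\theta-x)\geq v(\theta-z)$ for some $x\in F$. If $v(\theta-z)\leq\kappa$, take $x=a$. Otherwise $(z-a)/t$ has smaller degree over $F$ than $b$, and the purity of $b$ provides $x$. So $\theta$ has no Okutsu degree strictly between $[F:K]$ and $\deg_K\theta$.
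\end{proof}

\begin{Theorem}\label{T:depth}
The least depth of an extension similar to $L$ is $\len X_L$, and it is attained by a separable extension. The extension $L|K$ has depth one if and only if $\len X_L=1$.
\end{Theorem}

\begin{proof}
Proposition \ref{P:lower} gives the lower bounds. Apply Proposition \ref{P:key} along a shortest chain, of length $r$. This gives a tower $K=F_0\subset\dots\subset F_r$ of separable immediate extensions, with $F_r$ similar to $L$. Each step has a pure generator by Lemma \ref{L:pure}. So $F_r|K$ has depth at most $r$ by Lemma \ref{L:tower}.

Finally, let $\cA(L)=\kk[f]$ with $f=\init z$ primitive over $\kk$, of degree $\g$. By Lemma \ref{L:descent}(iii) there is $g\in M\ot K$ with $v(d(z-g))>\g$. By Lemma \ref{L:descent}(i) there is $a\in L$ with $f=\init(a+g)$. Then $\cA(K(a))$ contains $f$, so $K(a)=L$. The element $a$ is pure by Lemma \ref{L:pure}.
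\end{proof}

Nart and Novacoski consider certain perfect henselian subfields of a Hahn field with algebraically closed residue field. They show that composita of Artin-Schreier extensions of these fields have depth one, and they conjecture the converse \cite[Conjecture 4.1]{NN2}.

\begin{Corollary}\label{C:NN}
Let $K$ be a perfect henselian field of rank one and characteristic $p>0$ with algebraically closed residue field. If a tower $L|K$ of Artin-Schreier extensions has depth one, then $L$ is a compositum of Artin-Schreier extensions of $K$.
\end{Corollary}

\begin{proof}
By continuity of roots, a pure element stays pure over the completion. So we may assume that $K$ is complete. The extension is immediate, as $vK$ is $p$-divisible. Finite extensions of $K$ are perfect, so all finite immediate extensions are independent by Theorem \ref{T:dep}(i) and (iii). By Theorem \ref{T:depth},
\[ \cA(L)=\kk[f]=\kk[y]/(\Pi(y)-h), \]
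with $\Pi$ additive and separable. Let $\g$ be the degree of $f$. We claim that $\g\in vK$.

Let $F$ be the first step of the tower. Then $\cA(F)=\kk[f_1]$ with $f_1$ primitive over $\kk$. A non-trivial automorphism of $F$ moves $f_1$ by a non-zero invariant, by Theorem \ref{T:dep}(ii). So the degree of $f_1$ lies in $vK$. Write $f_1=Q(f)$, where $Q\in\kk[y]$ is homogeneous of $y$-degree $<n$. Its Hasse derivatives of positive order are invariant. As in Lemma \ref{L:alg}, $Q-Q(0)$ is therefore additive. Its leading term gives $p^j\g\in vK$ for some $j$, and the claim follows.

After scaling $f$ we have $\g=0$, so $\Pi$ has $n$ roots $e$ in $Kv$. The maps $f\mapsto f+e$ form an elementary abelian group of $n$ automorphisms of the $G$-algebra $\cA(L)$. By Theorems \ref{T:main} and \ref{T:dep}(ii), $L|K$ is Galois with this group.
\end{proof}

\section{Ramification ideals and the different}\label{S:hilbert}

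Assume now that $L|K$ is Galois. The number $i(\s):=i(\s,1)$ is the infimum of the values in the ramification ideal of $\langle\s\rangle$. Put
\[ \delta:=\inf_{x\in L^\times}\big(v\Tr_{L|K}(x)-vx\big). \]
The complementary module of $\cO_L$ is $\{x\mid vx\geq-\delta\}$. So $\delta$ is the infimum of the values in the Dedekind different.

\begin{Theorem}\label{T:hilbert}
We have $\delta\leq\sum_{\s\neq1}i(\s)$. Equality holds if and only if $\overline X_L$ embeds in the affine line.
\end{Theorem}

\begin{proof}
Value the dual space $L^*$ by $v\psi:=\inf_{y}(v\psi(y)-vy)$. The map $x\mapsto\Tr(x\,\cdot)$ from $L$ to $L^*$ shifts every value by exactly $\delta$. Let $(e_j)$ be an $\e$-orthogonal basis of $L$. Up to errors $O(\e)$, its image is an orthogonal basis with values $ve_j+\delta$, and its dual basis is an orthogonal basis with values $-ve_j$. Hence
\[ v\det\big(\Tr(e_ie_j)\big)=2\sum ve_j+n\delta+O(\e). \]
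The basis $(e_j)$ is also $\e$-orthogonal in $C\ot L$. Compare it with a basis of $R$ and let $\e\to0$. We find that the discriminant of $R$ over $\cO_C$ has value $n\delta$.

For each pair $\s\neq\tau$, the elements $z\in R$ which do not attain the minimum in \eqref{eq:i} reduce into a hyperplane of $\overline R$. As $Cv$ is infinite, some $z$ attains all these minima at once. The discriminant of $\cO_C[z]$ then has value
\[ \sum_{\s\neq\tau}v(\s z-\tau z)=n\sum_{\s\neq1}i(\s). \]
Since $\cO_C[z]\subseteq R$, the inequality follows, with equality if and only if $R=\cO_C[z]$. So equality implies that $\overline R$ has one generator. Conversely, if $\overline R$ has one generator, then so does $R$ by Nakayama's Lemma. A generator of $R$ attains all the minima in \eqref{eq:i}, so we may take it as $z$.
\end{proof}

\section{Some examples}

Let $k$ be a field of characteristic $p>0$, and let $M:=k((t^\QQ))$ be the Hahn field. Let $K_0\subset M$ be the closure of $k(t^\QQ)$. It consists of the series having only finitely many terms below each bound. The field $M$ is a maximal immediate extension of every field between $K_0$ and $M$. Put $H_0:=\gr(M\ot_{K_0}M)$.

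Choose distinct primes $q_1,q_2,\dots$ different from $p$, and set
\[ a_j:=\sum_{s\geq1}t^{-1/q_j^s},\qquad\tau_j:=[1\ot a_j-a_j\ot1]_0\in H_0. \]
The series $a_j^{p^e}$ have disjoint supports. So every non-trivial $k$-linear combination $a$ of them satisfies $\sup v(a-K_0)=0$. By Lemma \ref{L:descent}(i),
\begin{equation}\label{eq:indep}
\text{the elements }\tau_j^{p^e}\text{ are linearly independent over }\kk.
\end{equation}

Our first example realizes a prescribed group scheme.

\begin{Example}\label{E:group}
Let $N$ be a finite unipotent group scheme over $k$. Embed it in the group $U$ of upper unitriangular $r\times r$ matrices. Consider the ordered product
\[ x:=\prod_{s=1}^\infty\Big(1+\sum_{j<r}t^{-1/q_j^s}E_{j,j+1}\Big)\in U(M). \]
Its entries are Hahn series, by Neumann's lemma on sums of well-ordered sets. Put $u:=(x\ot1)^{-1}(1\ot x)\in U(M\ot_{K_0}M)$. The finite partial products lie in $U(K_0)$, so $u$ is unchanged if $x$ is replaced by any tail of the product. Hence the entries of $u$ have value $\geq0$.

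The matrix $\overline u:=[u]_0$ satisfies $\Delta\overline u=(\overline u\ot1)(1\ot\overline u)$. So it defines a homomorphism $\Spec H_0\to U$, and its superdiagonal entries are the $\tau_j$. Extend scalars to an algebraically closed field containing $\kk$. A proper closed subgroup of $\Ga^{r-1}$ is annihilated by a non-zero additive polynomial \cite{DG}. By \eqref{eq:indep}, the image therefore maps onto $U/[U,U]$. As $U$ is nilpotent, the image is $U$. So the entries of $\overline u$ above the diagonal are algebraically independent over $\kk$.

For $\phi\in M[U]$ write $\phi_x(g):=\phi(xg)$. If $\phi\in K_0[U]$, then $1\ot\phi(x)=\phi_x(u)$. It follows that $K_0[U]$ embeds in $M$ by evaluation at $x$, and that $\phi\mapsto\phi_x$ is an isometry from $M\ot_{K_0}K_0[U]$ onto $M[U]$ with the Gauss valuation. Since $M|K_0$ is immediate,
\begin{equation}\label{eq:unit}
v\big(\phi_x-\phi(x)\big)>v\phi(x)\quad\text{for }0\neq\phi\in K_0[U].
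\end{equation}

Let $L$ be the closure of $K_0(x)$ in $M$. Let $K$ be the closure of the subfield generated by $K_0$ and the $\phi(x)$, where $\phi\in k[U]$ is invariant under right translation by $N$. The ring $k[U]$ is locally free of rank $|N|$ over these invariants \cite{DG}. Hence $[L:K]\leq|N|$.

Value $M[N]$ by declaring a $k$-basis of $k[N]$ orthogonal with values $0$. By \eqref{eq:unit}, the map $\phi(x)\mapsto\phi_x|_N$ extends to an isometric ring homomorphism $L\to M[N]$. It is $K$-linear, because an invariant $\phi$ gives the constant $\phi(x)$. We obtain a contractive map $\beta:M\ot_KL\to M[N]$. Its composite with $M\ot_{K_0}K_0[U]\to M\ot_KL$ is the restriction $M[U]\to M[N]$, which is surjective on graded rings. So $\gr\beta$ is surjective. Comparing dimensions gives
\[ [L:K]=|N|\qquad\text{and}\qquad\cA(L)\cong\kk\ot_kk[N]. \]
Under this isomorphism the image of $\overline u$ is the tautological point of $N$. So $G$ acts on $X_L=N$ by translations. By Theorem \ref{T:main}, a separable immediate extension of $K$ has the same space.
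\end{Example}

\begin{Remark}
For $N=\alpha_p^2$ no extension in the class has depth one, since $\cA(L)$ needs two generators. By the proof of Theorem \ref{T:dep}(iii) and Remark \ref{R:lift}, the class contains the compositum of two extensions given by polynomials $T^p-s^{p-1}T-b_i$ over $K$. For this Galois extension the inequality in Theorem \ref{T:hilbert} is strict.
\end{Remark}

The last example shows that Corollary \ref{C:NN} fails without perfectness: depth one then places no restriction on the Galois $p$-group.

\begin{Example}\label{E:pure}
Let $\Gamma$ be a $p$-group of order $n>1$. It acts faithfully on $k[[T]]$ by $k$-automorphisms with $\s T\equiv T\bmod T^2$, by a theorem of Leedham-Green and Weiss (see \cite{Ca}). Put $a:=t^2a_1$, so that $va\geq3/2$, and let $L$ be the closure of $K_0(a)$ in $M$.

The case $r=2$ of Example \ref{E:group} shows that $\tau_1$ is transcendental over $\kk$. Give $M[Y]$ the Gauss valuation with $vY=2$. As in \eqref{eq:unit},
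\begin{equation}\label{eq:unit2}
v\big(\phi(a+Y)-\phi(a)\big)>v\phi(a)\quad\text{for }0\neq\phi\in K_0[T].
\end{equation}
The element $\s a:=(\s T)(a)$ of $L$ satisfies $v(\s a-a)\geq3$. By \eqref{eq:unit2}, the substitutions $a\mapsto\s a$ extend to a faithful isometric action of $\Gamma$ on $L$ over $K_0$. Put $K:=L^\Gamma$. Then $L|K$ is immediate and Galois with group $\Gamma$.

Let $D:=M[Y]/\prod_\s(Y+a-\s a)$, with the quotient valuation. Then $\gr D=\kk[y]/(y^n)$. By \eqref{eq:unit2}, $a\mapsto a+Y$ extends to an isometric $K_0$-homomorphism $L\to D$. Under $D\cong\prod_\s M$ it becomes $z\mapsto(\s z)_\s$, so it is $K$-linear. The resulting contractive map $M\ot_KL\to D$ sends $1\ot a-a\ot1$, which has value $\geq2$, to $Y$. So it is surjective on graded rings, and
\[ \cA(L)\cong\kk[y]/(y^n) \]
with $y$ primitive. Thus $X_L$ is $\alpha_n$, and $L|K$ has depth one by Theorem \ref{T:depth}.
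\end{Example}

\end{document}
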